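\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Or}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Bl}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}

\title[Shadowing and Structural Stability]{Shadowing and Structural Stability without Linear Splittings in Nonautonomous Linear Dynamics}
\author{Claude}
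\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragi\v cevi\'c and Pituk showed that a sequence of invertible operators on a Banach space has the shadowing property exactly when it is topologically stable, that is, when its small perturbations are semiconjugate to it. For Lipschitz perturbations, we replace the semiconjugacies by homeomorphisms. We prove that shadowing is equivalent to strong structural stability whenever the unit ball of the space of bounded solutions is not compact for pointwise convergence and the phase space is weakly Lindel\"of determined (for instance, separable or reflexive) or has density less than $\aleph_\omega$. No dichotomy, complemented subspace or uniform bound on the operators is assumed. For every sequence on every Banach space, shadowing is equivalent to strong structural stability of the direct sum with an explicit system on a Hilbert space. In the autonomous case, we also obtain a time-independent conjugacy after adding a fixed linear summand.
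\end{abstract}

\maketitle

\section{Introduction}

For invertible operators on Banach spaces, generalized hyperbolicity yields both shadowing and structural stability~\cite{BCDMP,BM}, but it is not necessary for shadowing~\cite{MTS,P}. The reason is geometric: a surjective operator may have no bounded linear right inverse. Dragi\v cevi\'c and Pituk~\cite{DP} overcame this difficulty by working with continuous homogeneous right inverses. For the equation
\begin{equation}\label{lin}
x_{n+1}=T_nx_n,\qquad n\in\Z,
\end{equation}
with arbitrary invertible coefficients, they established that
\begin{equation*}
\text{shadowing}\iff\text{generalized pseudo-hyperbolicity}\iff\text{topological stability}.
\end{equation*}

Topological stability only provides semiconjugacies, which are not required to be injective or surjective. The stronger conclusion that small Lipschitz perturbations are \emph{conjugate} to the linear system is that of the Grobman--Hartman theorem and of its nonautonomous version due to Palmer~\cite{Pal}. It was obtained by Bernardes and Messaoudi~\cite{BM} for generalized hyperbolic operators, by Backes and Dragi\v cevi\'c~\cite{BD} for sequences with a generalized exponential dichotomy, and by Messaoudi, Tofanin Neto, Saavedra and Tsokanos~\cite{MTS} for pseudo-hyperbolic operators. The last paper also records the question of whether shadowing alone is sufficient. In each of these results, a \emph{linear} Green operator turns the conjugacy equation into a fixed point problem for a contraction. The Green operator of~\cite{DP} is merely continuous, and no contraction is available.

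We construct conjugacies by a different method. First we show that the spaces of solutions of the linear and the perturbed equation become homeomorphic, with small displacement at all times, after multiplication by a Banach space~$Z$. Then we show that each of the two spaces absorbs~$Z$, again with small displacement at all times. The first step adapts the idea of Toru\'nczyk's factor theorem~\cite{T1}. The second follows the shrinking scheme of his characterization of Hilbert space~\cite{T2,T3} and uses Klee's extension trick~\cite{Kl}. Those theorems cannot simply be quoted here. They control a homeomorphism in the topology of the phase space, whereas we must keep every solution uniformly close to its image on the whole of~$\Z$, and the relation of being at bounded distance need not be closed. In the nonseparable case we also use a topological form of Mitchell's bound for the cohomological dimension of~$\omega_N$~\cite{Mi}.

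Our results are the following.
\begin{itemize}
\item Strong structural stability is added to the three equivalent conditions above, provided that the unit ball of the space of bounded solutions is not compact for pointwise convergence and the phase space is weakly Lindel\"of determined or has density less than~$\aleph_\omega$.
\item With no hypothesis on the space or on the sequence, shadowing is equivalent to strong structural stability of the direct sum with an explicit system.
\item On every Banach space, the small Lipschitz perturbations of an operator with the shadowing property become conjugate to it, by a time-independent homeomorphism, after a fixed linear summand is added.
\end{itemize}
We do not obtain the equivalence for all sequences on all spaces, and we do not settle the autonomous question of~\cite{MTS}. The remaining cases are described in Remark~\ref{open}.

Section~\ref{notation} fixes the terminology and recalls the results we use. The theorems are stated in Section~\ref{main} and proved in Section~\ref{proofs}.

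\section{Notation and definitions}\label{notation}

Let $X$ be a complex Banach space, $GL(X)$ the group of its invertible bounded linear operators and $Homeo(X)$ the group of its homeomorphisms. The symbol $\|\cdot\|_\infty$ stands for the supremum norm of a sequence or a map, $\Lip$ for the Lipschitz constant, and $\dens$ for the least cardinality of a dense subset. For a sequence $(T_n)_{n\in\Z}$ in $GL(X)$, let $T(m,n)$ be the operator which sends $x_n$ to $x_m$ for every solution $x$ of~\eqref{lin}, and put $(\mathcal Lx)_n:=x_{n+1}-T_nx_n$.

\begin{definition}
The sequence $(T_n)$ has the \emph{shadowing property} if, for each $\epsilon>0$, there is $\delta>0$ such that every $x\in X^\Z$ with $\|\mathcal Lx\|_\infty\le\delta$ satisfies $\|x-y\|_\infty\le\epsilon$ for some solution $y$ of~\eqref{lin}. It is \emph{generalized pseudo-hyperbolic} if there are continuous homogeneous maps $C_n\colon X\to X$ and constants $D>0$, $\theta\in(0,1)$ such that, for $m\ge n$ and $v\in X$,
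\begin{equation*}
\|T(m,n)C_n(v)\|\le D\theta^{m-n}\|v\|,\qquad \|T(n,m)(v-C_m(v))\|\le D\theta^{m-n}\|v\|.
\end{equation*}
\end{definition}

\begin{definition}
The sequence $(T_n)$ is \emph{topologically stable} if, for each $\epsilon>0$, there is $\delta>0$ with the following property: whenever $F_n=T_n+f_n\in Homeo(X)$ and $\|f_n\|_\infty\le\delta$ for all~$n$, there are continuous maps $h_n\colon X\to X$ with
\begin{equation}\label{conj}
h_{n+1}\circ F_n=T_n\circ h_n,\qquad \|h_n-I\|_\infty\le\epsilon,\qquad n\in\Z.
\end{equation}
It is \emph{strongly structurally stable} if, for each $\epsilon>0$, there is $\delta>0$ such that \eqref{conj} holds with $h_n\in Homeo(X)$ whenever, in addition, $\Lip(f_n)\le\delta$ for all~$n$.
\end{definition}

An operator $T$ is said to have the shadowing property if the constant sequence $T_n=T$ has it.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{DP}}]\label{DPthm}
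For sequences in $GL(X)$, shadowing, generalized pseudo-hyperbolicity and topological stability are equivalent. If $T\in GL(X)$ has the shadowing property, then $\lambda I-T$ is onto whenever $|\lambda|=1$, and the maps $C_n$ can be taken independent of~$n$.
\end{theorem}

Let $K$ be the space of bounded solutions of~\eqref{lin}, and let
\begin{equation*}
B:=\{k_0: k\in K,\ \|k\|_\infty\le1\}\subset X.
\end{equation*}
The set $B$ is closed, and it is homeomorphic to the unit ball of $K$ with the topology of pointwise convergence.

The space $X$ is \emph{weakly Lindel\"of determined} (WLD) if it contains a linearly dense set $\mathcal E$ such that each $\varphi\in X^*$ vanishes at all but countably many points of~$\mathcal E$. Weakly compactly generated spaces, and in particular separable and reflexive spaces, are WLD; see~\cite{HMVZ}.

A family of sets is \emph{discrete} if each point has a neighborhood meeting at most one member. A closed set $A$ is a \emph{$Z$-set} if, with respect to any open cover, the identity can be approximated by continuous maps which omit~$A$. Besides Stone's refinement theorem and Dugundji's extension theorem, we use the following facts, in which $\kappa$ is an infinite cardinal and $H=\ell_2(\kappa)$.
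\begin{enumerate}
\item[(T1)] Every infinite-dimensional Banach space of density $\kappa$ is homeomorphic to $H$, and so is the closed unit ball of~$H$ \cite{T2,Sa}.
\item[(T2)] A homeomorphism between two $Z$-sets of $H$ extends to a homeomorphism of~$H$. The complement of a $Z$-set in $H$ is contractible~\cite{Sa}.
\item[(T3)] A locally trivial bundle over a contractible metric space is trivial~\cite{Do}.
\end{enumerate}

\section{Main results}\label{main}

Our main theorem upgrades the semiconjugacies of Theorem~\ref{DPthm} to conjugacies.

\begin{theorem}\label{thm1}
Let $(T_n)_{n\in\Z}$ be a sequence in $GL(X)$ for which $B$ is not compact. Assume that
\begin{equation*}
\text{\rm(a) $X$ is WLD,}\qquad\text{or}\qquad\text{\rm(b) $\dens B<\aleph_\omega$.}
\end{equation*}
Then the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $(T_n)$ has the shadowing property.
\item[\rm(ii)] $(T_n)$ is generalized pseudo-hyperbolic.
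\item[\rm(iii)] $(T_n)$ is topologically stable.
\item[\rm(iv)] $(T_n)$ is strongly structurally stable.
\end{enumerate}
When they hold, there are $\eta,C>0$ such that, for $F_n=T_n+f_n\in Homeo(X)$ with $\Lip(f_n)\le\eta$ and $\sup_n\|f_n\|_\infty<\infty$, relation~\eqref{conj} holds with $h_n\in Homeo(X)$ and $\epsilon=C\sup_n\|f_n\|_\infty$.
\end{theorem}

The hypotheses on $B$ and $X$ can be dropped at the cost of a direct summand.

\begin{theorem}\label{thm2}
Let $X$ be any Banach space and $(T_n)_{n\in\Z}$ any sequence in $GL(X)$. Let $Y$ be an infinite-dimensional Hilbert space with $\dens Y\ge\dens X$, and put $S_n:=2I_Y$ for $n<0$ and $S_n:=\frac12I_Y$ for $n\ge0$. Then $(T_n)$ has the shadowing property if and only if $(T_n\oplus S_n)$ is strongly structurally stable on $X\oplus Y$.
\end{theorem}

Here the perturbations are arbitrary small Lipschitz maps of $X\oplus Y$ and may couple the two summands. For constant coefficients, no assumption on $B$ is needed.

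\begin{corollary}\label{cor}
Suppose that $X$ is WLD or $\dens X<\aleph_\omega$. Then $T\in GL(X)$ has the shadowing property if and only if the constant sequence $T_n=T$ is strongly structurally stable.
\end{corollary}

\begin{remark}
Corollary~\ref{cor} applies to the operators on $\ell^p$, $1<p<\infty$, $p\ne2$, constructed in~\cite{MTS}, which have the shadowing property but admit no linear choice of the maps~$C_n$. Condition (b) holds whenever $B$ is separable, however large $X$ is. If $2^{\aleph_0}<\aleph_\omega$, it also holds for all sequences on $\ell^\infty$, on $L^\infty[0,1]$ and on the dual of any separable space.
\end{remark}

The last theorem provides conjugacies which do not depend on time.

\begin{theorem}\label{thm3}
Let $X$ be any Banach space and let $T\in GL(X)$ have the shadowing property. There are a Banach space $Z$, an operator $S\in GL(Z)$ and constants $\eta,C>0$ with the following property. If $f\colon X\to X$ is bounded and $\Lip(f)\le\eta$, then there is $h\in Homeo(X\oplus Z)$ such that
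\begin{equation*}
h\circ\bigl((T+f)\times S\bigr)=(T\times S)\circ h,\qquad \|\pr_X\circ\, h-\pr_X\|_\infty\le C\|f\|_\infty.
\end{equation*}
\end{theorem}

\begin{remark}\label{open}
Theorem~\ref{thm1} leaves out two cases. The first is that $X$ is not WLD and $\dens B\ge\aleph_\omega$; there we could not verify property (S) of Section~\ref{proofs} in general. The second is that $B$ is compact, where our method cannot work. Indeed, in that case every continuous self-map $g$ of the solution space of~\eqref{lin} with $\|g(x)-x\|_\infty\le R$ is onto: apply Schauder's theorem to $k\mapsto y+k-g(y+k)$ on the ball of radius $R$ in~$K$. Hence Proposition~\ref{embed} fails. Finally, the maps $h_n$ in Theorems~\ref{thm1} and~\ref{thm2} and in Corollary~\ref{cor} may depend on $n$ even if $T_n$ and $f_n$ do not.
\end{remark}

\section{Proof of the main results}\label{proofs}

We begin with a series of propositions, in which $(T_n)$ is assumed to have the shadowing property. As in~\cite{DP}, Theorem~\ref{DPthm} gives the continuous maps
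\begin{equation*}
G_{m,n}:=\begin{cases}T(m,n+1)C_{n+1},&m>n,\\-T(m,n+1)(I-C_{n+1}),&m\le n.\end{cases}
\end{equation*}
The difference $G_{m+1,n}-T_mG_{m,n}$ equals $I$ for $m=n$ and $0$ otherwise. After enlarging $D$, we have $D\ge1$ and $\|G_{m,n}(v)\|\le D\theta^{|m-n|}\|v\|$. Put
\begin{equation*}
M:=D\sum_{j\in\Z}\theta^{|j|/2},\qquad \eta_0:=\frac1{1000M},
\end{equation*}
and fix $q\in[\sqrt\theta,1)$ with $q^{-1}\le1+\eta_0$. For a sequence $a$ of vectors or numbers, write
\begin{equation*}
a^*_n:=\sup_m q^{|n-m|}\|a_m\|,\qquad \|a\|_w:=\sup_n q^{|n|/2}\|a_n\|.
\end{equation*}
Then $a^{**}=a^*$, $\|a^*\|_w=\|a\|_w$ and $\|a^*\|_\infty=\|a\|_\infty$. If $\|a\|_w<\infty$, the sequence $(\mathcal Ga)_m:=\sum_nG_{m,n}(a_n)$ satisfies
\begin{equation}\label{green}
\mathcal L\mathcal Ga=a,\qquad \|(\mathcal Ga)_n\|\le Ma_n^*.
\end{equation}
Sets of sequences carry the product topology unless a norm is mentioned. The maps $a\mapsto a^*$ and $\mathcal G$ are continuous on $\|\cdot\|_w$-bounded sets. On $\|\cdot\|_\infty$-bounded sets, the product topology is the topology of $\|\cdot\|_w$. If $a$ and $\mathcal La$ are bounded, then
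\begin{equation}\label{Pdef}
P(a):=a-\mathcal G\mathcal La\in K,\qquad \|(P(a)-a)_n\|\le M(\mathcal La)^*_n.
\end{equation}

Let $\eta\le\eta_0$. We call $F=(F_n)$ an \emph{$\eta$-perturbation} if $F_n=T_n+f_n\in Homeo(X)$, $\Lip(f_n)\le\eta$ and $\|f\|:=\sup_n\|f_n\|_\infty<\infty$. The sequence $(T_n)$ itself is one. Let $\Or=\Or_F$ be the set of solutions of $x_{n+1}=F_n(x_n)$. Each evaluation $x\mapsto x_n$ is a homeomorphism of $\Or$ onto~$X$. We give $\Or$ the complete metric $\|x_0-y_0\|$. Finally, put $(\Delta z)_n:=z_{n+1}-F_n(z_n)$.

\begin{proposition}\label{proj}
To each sequence $z$ with $\|\Delta z\|_w<\infty$ one can assign $r(z)=r_F(z)\in\Or$ so that
\begin{equation*}
\|r(z)_n-z_n\|\le2M(\Delta z)^*_n,\qquad n\in\Z,
\end{equation*}
and $r$ is continuous on every set on which $\|\Delta z\|_w$ is bounded.
\end{proposition}

\begin{proof}
For $z':=z-\mathcal G\Delta z$, we have $(\Delta z')_n=f_n(z_n)-f_n(z'_n)$. By~\eqref{green}, $(\Delta z')^*\le\frac12(\Delta z)^*$. Thus the iterates of $z\mapsto z'$ converge to a solution $r(z)$ satisfying the estimate. Each coordinate converges uniformly on the sets in question, which gives continuity.
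\end{proof}

Let $\K$ be the completion of $K$ in $\|\cdot\|_w$; its elements are solutions of~\eqref{lin}. For $y\in\Or$ and $k\in\K$, put $y\boxplus k:=r(y+k)$. This is a continuous map $\Or\times\K\to\Or$, and
\begin{equation}\label{plus}
\|(y\boxplus k-y-k)_n\|\le2M\eta\,k_n^*.
\end{equation}
Define the Banach space
\begin{equation*}
Z:=\{s=(s^j)_{j\in\N}\in\K^\N: 2^j\|s^j\|_w\to0\},\qquad \|s\|:=\sup_j2^j\|s^j\|_w.
\end{equation*}
It does not depend on~$F$.

\begin{proposition}\label{triv}
Let $\Lambda$ be a metric space. Let $p\colon\Lambda\to X^\Z$, $o\colon\Lambda\to\Or$, $R_0\colon\Lambda\to[0,\infty)$ and $R\colon\Lambda\times X\to[0,\infty)$ be continuous, with
\begin{equation*}
\|o(b)-p(b)\|_\infty\le\tfrac12R_0(b),\qquad R_0(b)\le R(b,v)\le\tfrac{11}{10}R_0(b),\qquad \Lip R(b,\cdot)\le\tfrac1{20}.
\end{equation*}
Put $\Gamma:=\{(b,y)\in\Lambda\times\Or:\|y-p(b)\|_\infty\le R(b,y_0)\}$. Then there is a homeomorphism $\Lambda\times Z\to\Gamma\times Z$ which preserves the coordinate~$b$.
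\end{proposition}

\begin{proof}
Let $\Gamma_b\subset\Or$ be the fibre of $\Gamma$ over~$b$. It is closed and contains $o(b)$.

\emph{Step 1.} For $u\in\Or$ with $\|u-o(b)\|_w<\infty$, we construct $Q_b(u)\in\Gamma_b$ such that
\begin{equation}\label{reg}
\|Q_b(u)-y\|_w\le9\|u-y\|_w\qquad\text{for all }y\in\Gamma_b.
\end{equation}
If $R_0(b)=0$, take $Q_b(u):=o(b)$. Otherwise write $p=p(b)$, $o=o(b)$, $R=R(b,u_0)$, and set
\begin{equation*}
d_n:=\bigl(\|u_n-p_n\|/R-1\bigr)_+,\quad e_n:=\max\{d_n^*,d_0^*\},\quad \mu_n:=\frac1{1+4e_n},\quad \nu_n:=1-\mu_n.
\end{equation*}
Define $z_n:=o_n+\mu_n(u_n-o_n)$ and $Q_b(u):=r(z)$. We have $e^*=e$, $\nu^*=\nu$ and $|e_{n+1}-e_n|\le\eta_0e_n$. Hence $|\mu_{n+1}-\mu_n|\le\eta_0\nu_n\mu_{n+1}$. Also $\mu_n\|u_n-o_n\|\le\frac32R$. The identity
\begin{equation*}
(\Delta z)_n=(\mu_{n+1}-\mu_n)(u_{n+1}-o_{n+1})+\nu_nf_n(o_n)+\mu_nf_n(u_n)-f_n(z_n)
\end{equation*}
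therefore gives $\|(\Delta z)_n\|\le\frac92\eta_0R\nu_n$, and so $\|Q_b(u)_n-z_n\|\le R\nu_n/100$. Since $\mu_ne_n=\nu_n/4$,
\begin{equation*}
\|z_n-p_n\|\le\mu_nR(1+e_n)+\tfrac12\nu_nR=R(1-\nu_n/4),\qquad \|z_n-u_n\|\le6Re_n.
\end{equation*}
As $\nu_0\le\nu_n\le4e_n$, it follows that
\begin{equation}\label{Qest}
\|Q_b(u)-p\|_\infty\le R(1-\nu_0/5),\qquad \|Q_b(u)_n-u_n\|\le7Re_n.
\end{equation}
If $e_0\le\frac14$, then $\nu_0\ge2e_0$ and $R(b,Q_b(u)_0)\ge R(1-\frac7{20}e_0)\ge R(1-\nu_0/5)$. If $e_0\ge\frac14$, then $\nu_0\ge\frac12$ and $R(b,Q_b(u)_0)\ge\frac{10}{11}R\ge R(1-\nu_0/5)$. In both cases $Q_b(u)\in\Gamma_b$.

For $y\in\Gamma_b$, we have $Rd_n\le\|u_n-y_n\|+\frac1{20}\|u_0-y_0\|$. Thus $R\|e\|_w\le\frac{21}{20}\|u-y\|_w$, and \eqref{reg} follows from~\eqref{Qest}. The map $(b,u)\mapsto Q_b(u)$ is continuous on sets where $\|u-o(b)\|_w$ is bounded. At points with $R_0(b)=0$, this is because $\|Q_b(u)-p(b)\|_\infty\le\frac{11}{10}R_0(b)$ everywhere.

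\emph{Step 2.} Given $(b,s)\in\Lambda\times Z$, define
\begin{equation}\label{rec}
y^0:=o(b),\qquad y^j:=Q_b(y^{j-1}\boxplus s^j),\quad j\in\N.
\end{equation}
By \eqref{plus} and \eqref{reg}, $\|y^j-y^{j-1}\|_w\le10\|s^j\|_w$. Hence $y^j$ converges to some $y\in\Gamma_b$. The difference $a$ of two elements of $\Gamma_b$ is bounded and satisfies $\|(\mathcal La)_n\|\le\eta\|a_n\|$. By \eqref{Pdef}, $P(a)\in K$ and $\|P(a)-a\|_w\le\|a\|_w/1000$. Put
\begin{equation}\label{back}
t^j:=s^j-P(y-y^{j-1}).
\end{equation}
Then $\|t^j\|_w\le12\sum_{i\ge j}\|s^i\|_w$, so $t\in Z$.

Conversely, given $(b,y)\in\Gamma$ and $t\in Z$, relations \eqref{rec} and \eqref{back} determine $s^j$ and $y^j$ recursively. Put $a_j:=\|y-y^j\|_w$. We have $\|s^j\|_w\le\|t^j\|_w+2a_{j-1}$, and by \eqref{plus} and \eqref{reg},
\begin{equation*}
a_j\le9\Bigl(\|t^j\|_w+\frac{a_{j-1}}{1000}+\frac{\|s^j\|_w}{500}\Bigr)\le10\|t^j\|_w+\frac{a_{j-1}}4.
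\end{equation*}
Hence $2^ja_j\to0$, so that $s\in Z$ and $y^j\to y$. Thus $(b,s)\mapsto(b,y,t)$ is a bijection.

In either direction, $y$ and each $y^j$ depend continuously on the data. The differences $y-y^{j-1}$ and their images under $\mathcal L$ are locally uniformly bounded in $\|\cdot\|_\infty$, so $P(y-y^{j-1})$ is continuous in $\|\cdot\|_w$. Along a convergent sequence of data, the estimates above make the tails of $s$ and $t$ uniformly small in~$Z$. Hence the bijection is a homeomorphism.
\end{proof}

\begin{proposition}\label{stable}
There is a homeomorphism $\Or_F\times Z\to\Or_T\times Z$, $(y,s)\mapsto(x,t)$, such that $\|x-y\|_\infty\le4M\|f\|$.
\end{proposition}

\begin{proof}
Let $\Gamma$ consist of the pairs $(x,y)\in\Or_T\times\Or_F$ with $\|x-y\|_\infty\le R:=4M\|f\|$. By Proposition~\ref{proj}, $\|r_F(x)-x\|_\infty\le R/2$ and $\|r_T(y)-y\|_\infty\le R/2$. Apply Proposition~\ref{triv} with the constant radius $R$ twice: over $\Lambda=\Or_T$ with $p(x)=x$, $o=r_F$, and over $\Lambda=\Or_F$ with $p(y)=y$, $o=r_T$. This gives $\Or_F\times Z\cong\Gamma\times Z\cong\Or_T\times Z$.
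\end{proof}

Our next goal is to cancel~$Z$. In the remaining propositions we assume that $B$ is not compact. Put $\kappa:=\dens B$ and $H:=\ell_2(\kappa)$, and let $\Bl$ and $\Sp$ be the closed unit ball and the unit sphere of~$H$. The spaces $\K$ and $Z$ are infinite-dimensional of density~$\kappa$. By (T1), $Z\cong H\cong\Bl$.

\begin{proposition}\label{size}
For $R,\epsilon>0$ there is $L\in\N$ such that, for every $z\in\Or$, the set $\{x\in\Or:\|x_n-z_n\|\le R\text{ for }|n|\le L\}$ is covered by $\kappa$ open balls of radius~$\epsilon$.
\end{proposition}

\begin{proof}
For $x$ in this set, let $a_n:=x_n$ if $|n|<L$ and $a_n:=z_n$ otherwise. Then $\Delta a$ vanishes except at $-L$ and $L-1$, where its norm is at most~$R$. Hence $\|r(a)_0-x_0\|\le2MRq^{L-1}$ and $\|r(a)-z\|_\infty\le(2M+1)R$. By Proposition~\ref{triv}, with $\Lambda$ a point, the solutions within this uniform distance of $z$ form a continuous image of~$Z$. So they form a set of density at most~$\kappa$, and it suffices to take $2MRq^{L-1}<\epsilon/2$.
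\end{proof}

A \emph{gauge} is a function $\delta\colon\Or\to(0,1]$ with $\Lip\delta\le\frac1{20}$. Let $\Omega$ be a metric space, and let $\phi,\psi\colon\Omega\to\Or$ be continuous. For any function $\delta\ge0$ on $\Or$, we say that $\psi$ is \emph{$\delta$-close} to $\phi$ if
\begin{equation*}
\|\psi(w)-\phi(w)\|_\infty\le\delta(\phi(w)),\qquad w\in\Omega.
\end{equation*}
Note that the left side involves all times. For gauges $\delta$ and $\delta'$, if $\psi$ is $\delta$-close to $\phi$, then $\phi$ is $2\delta$-close to $\psi$, and any map $\delta'$-close to $\psi$ is $(2\delta+\delta')$-close to~$\phi$.

Given an open cover $\U$ of $\Omega$, we call $\phi$ a \emph{$\U$-map} if each point of $\Or$ has a neighborhood whose preimage lies in a member of~$\U$. If $\U$ consists of all open sets of diameter less than $\epsilon$, we speak of an \emph{$\epsilon$-map}. If $\Omega$ is complete, a map which is an $\epsilon$-map for every $\epsilon$ is a closed embedding. For a discrete family $\{E_\alpha\}$ of closed subsets of $\Omega$, the family $\{\phi(E_\alpha)\}$ is discrete exactly when $\phi$ is a $\U$-map for the cover by the sets $\Omega\setminus\bigcup_{\beta\ne\alpha}E_\beta$. Two observations will be used repeatedly.
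\begin{enumerate}
\item[(A1)] If $\phi$ is a $\U$-map, then so is every continuous map $2\delta$-close to $\phi$, for a suitable gauge~$\delta$. Indeed, choose $\delta$ so that the preimage of the ball of radius $4\delta(x)$ about $x$ always lies in a member of~$\U$. If $\psi(w)$ is within $\delta(x)$ of $x$, then $\phi(w)$ is in that ball.
\item[(A2)] If $\delta_{j+1}\le\delta_j/3$ are gauges and $\phi_{j+1}$ is $\delta_j$-close to $\phi_j$, then $\phi_j$ converges uniformly to a continuous map which is $2\delta_j$-close to $\phi_j$ for every~$j$. Indeed, $\delta_{j+1}\circ\phi_{j+1}\le\frac12\delta_j\circ\phi_j$.
\end{enumerate}
Thus, if each $\phi_j$ is a $\U_j$-map and each $\delta_j$ is chosen small enough once $\phi_j$ is known, the limit is a $\U_j$-map for all~$j$. We refer to this as \emph{successive approximation}.

We say that $F$ has \emph{property} (S) if $\kappa$ is the supremum of a sequence of infinite cardinals $\lambda$, each of which satisfies the following condition.
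\begin{quote}
For every gauge $\delta$ there are continuous maps $v_\alpha\colon\Or\to\K$, $\alpha<\lambda$, with $\|v_\alpha(x)\|_\infty\le\delta(x)/2$, such that the sets $\{x\boxplus v_\alpha(x):x\in\Or\}$ form a discrete family.
\end{quote}
By \eqref{plus}, such maps satisfy $\|x\boxplus v_\alpha(x)-x\|_\infty\le\delta(x)$.

\begin{proposition}\label{gp}
Assume {\rm(S)}. Let $\phi\colon\Omega\to\Or$ be continuous and let $\delta$ be a gauge.
\begin{enumerate}
\item[\rm(i)] If $\{E_\alpha\}$ is a discrete family of at most $\kappa$ closed subsets of an open set $U\subset\Omega$, closed and discrete in $\Omega$, then there is a continuous map $\psi$, $\delta$-close to $\phi$ and equal to $\phi$ off $U$, such that $\{\psi(E_\alpha)\}$ is discrete.
\item[\rm(ii)] If $\U$ is an open cover of $\Omega$ by at most $\kappa$ sets, then some $\U$-map is $\delta$-close to~$\phi$.
\end{enumerate}
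\end{proposition}

\begin{proof}
(i) Suppose first that there are at most $\lambda$ sets, with $\lambda$ as in~(S). Take continuous functions $\chi_\alpha\colon\Omega\to[0,1]$, equal to $1$ on $E_\alpha$, whose supports form a discrete family in $\Omega$ and lie in~$U$. Put
\begin{equation*}
\psi(w):=\phi(w)\boxplus\sum_\alpha\chi_\alpha(w)v_\alpha(\phi(w)).
\end{equation*}
In general, split the family into countably many subfamilies of such sizes. By successive approximation, apply the first case to each subfamily and to the countable family of their unions.

(ii) Refine $\U$ by a locally finite open cover $\{U_{j,\alpha}\}$, $j\in\N$, which is discrete for each~$j$. After merging sets with the same $j$, we may take $\alpha<\kappa$. Let $U_j:=\bigcup_\alpha U_{j,\alpha}$, and choose closed sets $E_j\subset U_j$ covering~$\Omega$. Let $\nu\ge0$ be a continuous function with $\nu\ge j$ on~$E_j$. By (i) and successive approximation, we find $\psi$ for which each of the following countably many families has a discrete image:
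\begin{equation*}
\{\overline{U_{j,\alpha}}\}_\alpha,\qquad\{E_j,\Omega\setminus U_j\},\qquad\{\nu^{-1}[2l,2l+1]\}_{l\ge0},\qquad\{\nu^{-1}[2l+1,2l+2]\}_{l\ge0}.
\end{equation*}
The last two make $\{\psi(E_j)\}_j$ locally finite. So a point $x\in\overline{\psi(\Omega)}$ belongs to some $\overline{\psi(E_j)}$. The preimage of a small neighborhood of $x$ then lies in $U_j$, and hence in a single $U_{j,\alpha}$.
\end{proof}

\begin{proposition}\label{embed}
Assume {\rm(S)}, and let $\delta$ be a gauge. There are a closed embedding $e\colon\Or\times\Sp\to\Or$, $\delta$-close to the projection, and a continuous map $g\colon\Or\times[0,1]\to\Or$, such that $\|g(x,t)-x\|_\infty\le t$ and, for each $t>0$, the closure of $g(\Or\times[t,1])$ is disjoint from $A:=e(\Or\times\Sp)$.
\end{proposition}

\begin{proof}
Give $\Omega_0:=\Or\times\Sp$ the complete product metric. We first show that a continuous $\phi\colon\Omega_0\to\Or$ with $\|\phi(x,\zeta)-x\|_\infty\le2$ can be approximated, within any gauge, by $\epsilon$-maps. By Proposition~\ref{size}, each point of $\Or$ has a neighborhood $O$ such that $\phi^{-1}(O)$ is the union of open sets $U_{O,\alpha}$, $\alpha<\kappa$, of diameter less than~$\epsilon$. Choose a locally finite open cover $\bigcup_{i\in\N}\mathcal V_i$ of $\Or$ by such sets $O$, with each $\mathcal V_i$ discrete. The sets $\bigcup_{O\in\mathcal V_i}U_{O,\alpha}$ form a cover $\U$ of cardinality at most~$\kappa$. Let $\mathcal W$ be an open cover of $\Or$ whose members meet at most one element of each~$\mathcal V_i$. By Proposition~\ref{gp}(ii) and (A1), we can approximate $\phi$ by a $\U$-map which is still a $\phi^{-1}(\mathcal W)$-map. Such a map is an $\epsilon$-map.

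Now apply successive approximation on the disjoint union of $\Omega_0$ and $\Or\times[0,1]$, starting from the projections to~$\Or$. Stage $j\in\N$ has two parts. First, change the map on $\Omega_0$ only, so that it becomes a $1/j$-map there. Second, by Proposition~\ref{gp}(i), separate the closures of the images of $\Omega_0$ and $\Or\times[2^{-j},1]$. In the second part, use a gauge not exceeding $4^{-j-1}$ and make no change on $\Or\times[0,2^{-j-1}]$. The total change at $(x,t)$ is then at most~$t$. The two restrictions of the limit map are $e$ and~$g$.
\end{proof}

Let $W$ be a metric space. We call $\pi\colon W\to\Or$ a \emph{bundle map} if it is the first component of a homeomorphism $W\to\Or\times H$.

\begin{proposition}\label{extend}
Let $\Sigma:=\Sp\cup\{0\}$, and let $\delta\colon\Or\to[0,1]$ satisfy $\Lip\delta\le\frac1{20}$; it may vanish. Every continuous map $\phi\colon\Or\times\Sigma\to\Or$ which is $\delta$-close to the projection extends to a bundle map $\Or\times\Bl\to\Or$ which is $2\delta$-close to the projection.
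\end{proposition}

\begin{proof}
The set $\Sigma$ is a $Z$-set in~$\Bl$. By (T1) and (T2), we may identify $\Bl$ with $H\times H$ so that $\Sigma$ is a closed subset of $H\times\{0\}=H$. Put
\begin{equation*}
\Gamma:=\bigl\{(x,y)\in\Or\times\Or:\|x-y\|_\infty\le\max\{\delta(x),\delta(y)\}\bigr\}.
\end{equation*}
On $\Gamma$, the maximum is at most $\frac{20}{19}\delta(x)$. So $\Gamma$ is the set of Proposition~\ref{triv} for $p(x)=o(x)=x$, $R_0=\delta$ and $R(x,y_0)=\min\{\max\{\delta(x),\delta(y)\},\frac{11}{10}\delta(x)\}$. By symmetry, both $x$ and $y$ are bundle maps on $\Gamma\times H$. Let $\Theta\colon\Or\times H\to\Gamma\times H$ be a homeomorphism preserving~$x$.

The map $(x,z)\mapsto\Theta^{-1}(x,\phi(x,z),z)$ is a closed embedding of $\Or\times\Sigma$ in $\Or\times H$. It has the form $(x,z)\mapsto(x,a(x,z))$, and its inverse has the form $(x,z')\mapsto(x,a'(x,z'))$. Extend $a$ and $a'$ continuously to $\Or\times H$. The homeomorphism
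\begin{equation*}
(x,z,z')\mapsto\bigl(x,\ z'+a(x,z),\ z-a'(x,z'+a(x,z))\bigr)
\end{equation*}
of $\Or\times H\times H$ takes $(x,z,0)$ to $(x,a(x,z),0)$ for $z\in\Sigma$. Follow it by $\Theta\times I$ and then by the coordinate~$y$. The result is the required extension.
\end{proof}

Let $A\subset\Or$ be closed. A continuous map $\pi\colon W\to\Or$ is \emph{pinched over $A$} if it is a trivial bundle with fibre $H$ over $\Or\setminus A$ and, for each $a\in A$, the set $\pi^{-1}(a)$ is a single point, to which every sequence $w_i$ with $\pi(w_i)\to a$ converges. If $\pi$ and $\pi'$ are both pinched over $A$, then $\pi=\pi'\circ h$ for a homeomorphism~$h$. Indeed, an isomorphism of the two bundles over $\Or\setminus A$ extends continuously over $A$, and so does its inverse.

\begin{proposition}\label{pinch}
Let $A$ be as in Proposition~\ref{embed}. Suppose that a bundle map $\pi_1\colon W\to\Or$ takes a closed set $E$ homeomorphically onto~$A$. For every gauge $\delta$, there is a map pinched over $A$ which is $\delta$-close to $\pi_1$ and equals $\pi_1$ on~$E$.
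\end{proposition}

\begin{proof}
Let $\rho$ be the metric of~$W$, and let $\U_j$ consist of $W\setminus E$ and all open sets of diameter less than $3/j$. Suppose that $\pi_j$ is a bundle map equal to $\pi_1$ on~$E$. In a trivialization of $\pi_j$, the set $E$ is the graph of a continuous map $A\to H$, which extends to~$\Or$. Subtracting the extension, we may identify $W$ with $\Or\times\Bl$ so that $\pi_j$ is the projection and $E=A\times\{0\}$.

Choose a continuous $\tau\colon\Or\to(0,\frac12)$ such that $\rho((x,z),(x,0))<1/j$ on the open set $N:=\{(x,z):\|z\|<\tau(x)\}$. Then $\pi_j|_N$ is a $3/j$-map. Take a gauge $\delta_j$ so small that this remains true for all maps $\delta_j$-close to $\pi_j$, and as small as successive approximation requires. Put
\begin{equation*}
\delta':=\tfrac12\min\bigl\{\delta_j,\tfrac1{20}\bigl(\tfrac1j-\dist(\cdot,A)\bigr)_+\bigr\}.
\end{equation*}
Define $\phi(x,0):=x$ and $\phi(x,\zeta):=g(x,\delta'(x))$ for $\zeta\in\Sp$. The closure of $\phi(\Or\times\Sp)$ misses~$A$. For if $g(x_i,\delta'(x_i))\to a\in A$, then $\delta'(x_i)\to0$ by Proposition~\ref{embed}; hence $x_i\to a$, although $\delta'(a)>0$. Let $U$ be an open neighborhood of $\phi(\Or\times\Sp)$ whose closure misses~$A$.

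Extend $\phi$ to a bundle map $\pi'$ by Proposition~\ref{extend}. There is a continuous $t\colon\Or\times\Sp\to[\frac12,1)$ such that $\pi'(x,s\zeta)\in U$ for $t(x,\zeta)\le s\le1$. Let $\sigma$ be the homeomorphism of $W$ which preserves each segment $\{x\}\times[0,1]\zeta$, fixes its ends, sends the radius $\tau(x)$ to $t(x,\zeta)$ and is linear in between. Put $\pi_{j+1}:=\pi'\circ\sigma$. This bundle map is $2\delta'$-close to $\pi_j$, equals $\pi_1$ on $E$, and takes $W\setminus N$ into~$U$. Hence it is a $\U_j$-map.

The limit $\pi$ of the maps $\pi_j$ equals $\pi_1$ on $E$ and is a $\U_j$-map for all~$j$. This gives the required behavior over~$A$. Let $O_j:=\{x:\dist(x,A)>1/j\}$. From step $j$ on, no value in $O_j$ is changed. No value is moved into $O_j$ either, since $\delta'$ stays positive under a move of size at most~$2\delta'$. So $\pi$ and $\pi_j$ have the same preimage of $O_j$ and agree on it. Thus $\pi$ is locally trivial over $\Or\setminus A$. The map $g$ shows that $A$ is a $Z$-set in $\Or\cong X$, and (T1)--(T3) show that this bundle is trivial.
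\end{proof}

\begin{proposition}\label{shrink}
Assume {\rm(S)}. Let $\pi_0\colon W\to\Or$ be a bundle map, $\delta$ a gauge and $\epsilon>0$. Then some bundle map which is $\delta$-close to $\pi_0$ is a $6\epsilon$-map.
\end{proposition}

\begin{proof}
Identify $W$ with $\Or\times\Bl$ so that $\pi_0$ is the projection, and keep the original metric~$\rho$. Put $E:=\Or\times\Sp$. For $b=(x,\zeta)\in E$ and $t\in[0,1]$, write $tb:=(x,t\zeta)$. By (A1), we may take $\delta$ so small that every continuous map $\delta$-close to $\pi_0$ is a $\U$-map, where $\U$ consists of the open sets $O\times\Bl$ such that $O\times\{0\}$ has diameter less than~$\epsilon$.

Apply Proposition~\ref{embed} with a small gauge, put $e(x,0):=x$, and apply Propositions~\ref{extend} and~\ref{pinch}. We obtain a map $\pi$ which is $\delta/4$-close to $\pi_0$ and pinched over $A=\pi(E)$, with $\pi^{-1}(A)=E$. We now make its fibres small by a radial homeomorphism.

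Choose continuous functions $\tau\colon\Or\to(0,\frac12)$ and $\gamma\colon E\to(0,1)$ such that
\begin{equation*}
\rho((x,z),(x,0))<\epsilon\ \text{ if }\|z\|\le\tau(x),\qquad \rho(tb,t'b)<\epsilon\ \text{ if }|t-t'|\le3\gamma(b).
\end{equation*}
For $b=(x,\zeta)$ and $j\in\N$, let $l_j(b):=1-(1-\tau(x))(1-\gamma(b))^{j-1}$. Then $0<l_{j+1}-l_j\le\gamma$, and $l_j\to1$ locally uniformly. Hence the maps $b\mapsto l_j(b)b$ are equicontinuous. Since $\pi$ is pinched, $A$ has an open neighborhood $V_1$ with the following property. Each point of $V_1$ has a neighborhood whose preimage consists of points $tb$ with $t>0$, and for any two of these, $tb$ and $t'b'$,
\begin{equation}\label{equi}
\rho\bigl(l_j(b)b,l_j(b')b'\bigr)<\epsilon\qquad\text{for all }j.
\end{equation}
Choose recursively continuous functions $r_j\colon E\to[1-2^{-j},1)$ with $r_j<r_{j+1}$, and open sets $V_{j+1}\supset A$ lying within $1/j$ of $A$, such that $\overline{V_{j+1}}\subset V_j$ and
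\begin{equation*}
\pi^{-1}(V_{j+1})\subset N_j:=\{tb:t\ge r_j(b)\}\subset\pi^{-1}(V_j).
\end{equation*}
The second inclusion can be arranged by continuity of $\pi$, and the first because $\pi$ is pinched. Let $\sigma$ fix $0b$ and $b$, send $r_j(b)b$ to $l_j(b)b$, and be linear between these points. It is a homeomorphism of $W$, since $r_j,l_j\to1$ locally uniformly and $l_1/r_1$ lies between $\tau$ and~$2\tau$.

The map $\pi':=\pi\circ\sigma^{-1}$ is pinched over $A$ and $\delta/4$-close to~$\pi_0$. We claim that it is a $6\epsilon$-map. At points of $A$ this is clear. Any other point $y$ falls under one of two cases.

If $y\notin\overline{V_3}$, then the $\pi'$-preimage of a small neighborhood of $y$ consists of points $tb$ with $t<l_3(b)\le\tau(x)+2\gamma(b)$. Each of them is within $2\epsilon$ of $(x,0)$. Since $\pi'$ is a $\U$-map, the preimage has diameter at most~$5\epsilon$.

If $y\in V_j\setminus\overline{V_{j+2}}$ with $j\ge2$, then such a preimage consists of points $tb$ with $l_{j-1}(b)\le t<l_{j+2}(b)$. Each of them is within $\epsilon$ of $l_j(b)b$. By \eqref{equi}, the diameter is at most~$3\epsilon$. This proves the claim.

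It remains to return to a bundle map. For any gauge $\delta'$, apply Proposition~\ref{pinch} to the projection $\pr\colon\Or\times\Bl\to\Or$ and the set $A\times\{0\}$. We get a map $\pi''$, pinched over $A$ and $\delta'$-close to~$\pr$. Write $\pi'=\pi''\circ h$ with $h$ a homeomorphism. Then $\pr\circ\,h$ is a bundle map which is $2\delta'$-close to~$\pi'$. By (A1), it has the required properties if $\delta'$ is small.
\end{proof}

\begin{proposition}\label{absorb}
Suppose that, for some $\eta\in(0,\eta_0]$, every $\eta$-perturbation has property~{\rm(S)}. Then, for every $\eta$-perturbation, \eqref{conj} holds with $h_n\in Homeo(X)$ and $\epsilon=5M\|f\|$. In particular, $(T_n)$ is strongly structurally stable.
\end{proposition}

\begin{proof}
We may assume $\|f\|>0$. Give $W:=\Or_F\times Z$ a complete metric. The projection to $\Or_F$ is a bundle map. By Proposition~\ref{shrink} and successive approximation, there are bundle maps $\pi_j$ converging uniformly to a map $\pi$ which is an $\epsilon$-map for every $\epsilon$ and satisfies $\|\pi(x,s)-x\|_\infty\le M\|f\|/2$. The map $\pi$ is a closed embedding. Its image is dense, because each $\pi_j$ is onto. So $\pi$ is a homeomorphism.

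The same applies to~$\Or_T$. Together with Proposition~\ref{stable}, this gives a homeomorphism $\Phi\colon\Or_F\to\Or_T$ with $\|\Phi(x)-x\|_\infty\le5M\|f\|$. Define $h_n(x_n):=\Phi(x)_n$ for $x\in\Or_F$.
\end{proof}

The last two propositions serve to verify~(S).

\begin{proposition}\label{czero}
Let $c\in(0,1]$ and $\tau:=c/1000$. Suppose that $\kappa$ is the supremum of a sequence of infinite cardinals $\lambda$, for each of which there are $m\in\Z$, $k^\gamma\in K$ and $\varphi_\gamma\in X^*$, $\gamma<\lambda$, such that
\begin{equation*}
\|k^\gamma\|_\infty\le2,\quad\|\varphi_\gamma\|\le1,\quad|\varphi_\gamma(k^\gamma_m)|\ge c,\quad|\varphi_\beta(k^\gamma_m)|\le\tau\ \ (\beta\ne\gamma),
\end{equation*}
and $(\varphi_\gamma(v))_\gamma\in c_0(\lambda)$ for all $v\in X$. Then every $(\tau/M)$-perturbation has property~{\rm(S)}.
\end{proposition}

\begin{proof}
Reindex the system by pairs $(\alpha,j)\in\lambda\times\N$, and let $\delta$ be a gauge. By the $c_0$ condition and a partition of unity, there is a continuous $\nu\colon\Or\to[1,\infty)$ such that $|\varphi_{\alpha,j}(x_m)|\le\tau\delta(x)$ for all $\alpha$ and all $j\ge\nu(x)-1$. Let $a(t):=\min\{1,(2-2|t|)_+\}$ and
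\begin{equation*}
v_\alpha(x):=\frac{\delta(x)}8\sum_{j}a(\nu(x)-j)\,k^{\alpha,j}.
\end{equation*}
At most two of the coefficients $a(\nu(x)-j)$ are nonzero, and one equals~$1$. So $\|v_\alpha(x)\|_\infty\le\delta(x)/2$, and the error in \eqref{plus} is at most $\tau\delta(x)$.

Fix $z\in\Or$. Suppose that $y=x\boxplus v_\alpha(x)$ and $y'=x'\boxplus v_\beta(x')$, with $\alpha\ne\beta$, both lie within $\delta(z)$ of~$z$. Then $\delta(x)$ and $\delta(x')$ lie in $[\delta(z)/2,2\delta(z)]$. We may assume $\nu(x)\ge\nu(x')$. Choose $j$ with $|\nu(x)-j|\le\frac12$. Then
\begin{equation*}
|\varphi_{\alpha,j}(y_m)|\ge(c/8-3\tau)\delta(x),\qquad|\varphi_{\alpha,j}(y'_m)|\le3\tau\delta(x').
\end{equation*}
Hence $\|y_m-y'_m\|\ge c\,\delta(z)/25$. This is impossible if $y$ and $y'$ are in a sufficiently small neighborhood of~$z$.
\end{proof}

\begin{proposition}\label{order}
Let $\kappa=\aleph_N$ with $0\le N<\infty$, and let $\iota\colon\Or\to\kappa$ be locally bounded. There is a locally finite family of continuous functions $a_\xi\colon\Or\to[0,1]$, $\xi<\kappa$, such that at each $x$ at most $N+2$ of them are nonzero, one of them equals $1$, and $\iota(x)\le\xi$ whenever $a_\xi(x)>0$.
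\end{proposition}

\begin{proof}
For an ordinal $\gamma$, call a decreasing family $(\Sigma_\beta)_{\beta<\gamma}$ of contractible subcomplexes of a CW complex $\Sigma=\Sigma_0$ a \emph{$\gamma$-system}. Call it \emph{free} if its intersection is empty. Given a free $\gamma$-system $\Sigma'$ and any $\gamma$-system $\Sigma$, there is a cellular map taking each $\Sigma'_\beta$ into~$\Sigma_\beta$. It is built by induction on skeleta: a cell is sent into $\Sigma_{\beta'}$, where $\beta'<\gamma$ is the supremum of those $\beta$ for which $\Sigma'_\beta$ contains the cell.

We show by induction on $N$ that there is a free $\omega_N$-system of dimension at most $N+1$. For $N=0$, take the rays $[j,\infty)$. Let $N\ge1$. By the inductive hypothesis and reindexing along a cofinal sequence, every limit ordinal $\gamma<\omega_N$ has a free $\gamma$-system $\Lambda^\gamma$ of dimension at most~$N$. For successor $\gamma$, let every $\Lambda^\gamma_\beta$ be one point. Now build increasing $\gamma$-systems $\Sigma^\gamma$, $1\le\gamma\le\omega_N$. Start with a point and take unions at limits. Given $\Sigma^\gamma$, choose a cellular map $\Lambda^\gamma\to\Sigma^\gamma$ respecting the two systems. For $\beta<\gamma$, let $\Sigma^{\gamma+1}_\beta$ be the mapping cone of $\Lambda^\gamma_\beta\to\Sigma^\gamma_\beta$, and let $\Sigma^{\gamma+1}_\gamma$ be the vertex of the cone. All these complexes are contractible and have dimension at most $N+1$. The final system $\Sigma:=\Sigma^{\omega_N}$ is free, since $\Sigma^\gamma\cap\Sigma_\gamma=\varnothing$.

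Choose a locally finite partition of unity on $\Or$, indexed by $\xi<\kappa$, such that $\iota\le\xi$ on the support of the $\xi$th function. It defines a continuous map into the full simplicial complex with vertex set~$\kappa$. The subcomplexes spanned by the vertices $\xi\ge\beta$ form a free $\kappa$-system. Composing with a map into $\Sigma$, we get a continuous $\vartheta\colon\Or\to\Sigma$ with $\vartheta(x)\in\Sigma_{\iota(x)}$. The complex $\Sigma$ is paracompact and has covering dimension at most $N+1$. So its open cover $\{\Sigma\setminus\Sigma_\xi\}_{\xi<\kappa}$ has a subordinate locally finite partition of unity with at most $N+2$ nonzero terms at each point. Compose these functions with $\vartheta$ and divide them by their maximum.
\end{proof}

We can now prove the results of Section~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Conditions (i)--(iii) are equivalent by Theorem~\ref{DPthm}.

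\textit{(iv) $\Rightarrow$ (i).} Given $x$ with $\|\mathcal Lx\|_\infty\le\delta$, take the constant maps $f_n:=(\mathcal Lx)_n$. Then $x_{n+1}=F_n(x_n)$, and \eqref{conj} shows that $(h_n(x_n))_n$ is a solution of \eqref{lin} within $\epsilon$ of~$x$. This uses no hypothesis on $X$ or~$B$.

\textit{(i) $\Rightarrow$ (iv).} By Proposition~\ref{absorb}, which also gives the last assertion of the theorem, it suffices to verify (S) for all $\eta$-perturbations with some $\eta>0$.

Call an infinite cardinal $\lambda$ \emph{$c$-attained} if the unit ball of $K$ has $\lambda$ elements whose values at some common time $m$ are at mutual distance at least~$c$. The set $B$ is not totally bounded, and $\kappa$ is the supremum of the cardinalities of its maximal $1/j$-separated subsets, $j\in\N$. So if $\kappa=\aleph_0$ or $\kappa$ has uncountable cofinality, then $\kappa$ is $c$-attained at time $0$ for some $c>0$.

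Otherwise, $\kappa$ is the supremum of a sequence of regular cardinals $\lambda<\kappa$, each attained for some~$c$. We show that each of them is $\frac1{20}$-attained. Let $\mu$ be the supremum of the $c$ for which $\lambda$ is $c$-attained, and take a family of size $\lambda$ which is $\mu/2$-separated at a time~$m$. Choose $L$ with $q^L\le\mu$. There is no $2\mu$-separated subfamily of size $\lambda$ at any time. By regularity, some subfamily of size $\lambda$ has diameter at most $4\mu$ at all times $n$ with $|n-m|\le L$. Subtract one of its members from all of them, and for each difference $a$ put $a'_n:=q^{|n-m|}a_n$. Then $\|a'\|_\infty\le4\mu$ and $\|\mathcal La'\|_\infty\le4\eta_0\mu$. By \eqref{Pdef}, $\|P(a')-a'\|_\infty\le\mu/250$. The solutions $P(a')/(5\mu)$ therefore lie in the unit ball of $K$ and are $\frac1{20}$-separated at time~$m$.

\emph{Case} (a). By the above, there is $c\in(0,1]$ such that $\kappa$ is the supremum of a sequence of $3c$-attained cardinals. Fix one of them, $\lambda$, with its family and its time~$m$. We construct the data of Proposition~\ref{czero} by recursion on $\gamma<\lambda$. Whenever $\varphi_\beta$ has been chosen, we list the points of $\mathcal E$ at which it is nonzero in a sequence.

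At step $\gamma$, let $X_\gamma$ be the closed span of the vectors $k^\beta_m$, $\beta<\gamma$, and of the $j$th terms of the lists of $\varphi_\beta$, where $\beta,j<\gamma$ and $j$ is finite. We will have $\varphi_\gamma=0$ on~$X_\gamma$. Consequently, each point of $\mathcal E$ is annihilated by all but finitely many of the functionals. Thus $J_\gamma v:=(\varphi_\beta(v))_{\beta<\gamma}$ maps $X$ into $c_0(\gamma)$, and the same holds at the end for $\gamma=\lambda$.

The spaces $X_\gamma$ and $c_0(\gamma)$ are finite-dimensional if $\gamma$ is finite, and have density at most $|\gamma|$ otherwise. So there is a subfamily, infinite in the first case and of size $|\gamma|^+$ in the second, on which $a\mapsto J_\gamma a_m$ has oscillation at most $\tau=c/1000$. Fix $a'$ in this subfamily. Some other member $a$ satisfies $\dist(a_m-a'_m,X_\gamma)>c$, since otherwise $X_\gamma$ would contain a bounded $c/2$-separated set as large as the subfamily. Put $k^\gamma:=a-a'$. By the Hahn--Banach theorem, choose $\varphi_\gamma$ of norm one, vanishing on $X_\gamma$, with $|\varphi_\gamma(k^\gamma_m)|\ge c$. Proposition~\ref{czero} now gives~(S).

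\emph{Case} (b). Here $\kappa=\aleph_N$ is regular and attained at time~$0$. Let $X_\infty$ be the closed span of~$B$. By recursion, using the same counting argument, we find $c>0$, solutions $k^\gamma$ in the unit ball of $K$ and increasing closed subspaces $X_\gamma$, $\gamma<\kappa$, whose union is a dense subspace of $X_\infty$, such that
\begin{equation}\label{tri}
k^\beta_0\in X_\gamma\quad(\beta<\gamma),\qquad\dist(k^\gamma_0,X_\gamma)\ge c.
\end{equation}
Choose $\tau>0$ with $15\tau<(4N+8)^{-1}(1+1/c)^{-2N-4}$, and let $\eta:=\min\{\eta_0,\tau/M\}$. Fix an $\eta$-perturbation and a gauge~$\delta$.

Define the continuous map $\Pi\colon\Or\to X/X_\infty$ by $\Pi(x):=r_T(x)_0+X_\infty$. It takes the same value at any two solutions whose difference is bounded. We claim that, for each $\epsilon>0$, every point of $X/X_\infty$ has a neighborhood whose preimage is covered by $\kappa$ balls of radius~$\epsilon$. Represent the point by $w_0$ with $w\in\Or_T$. Take $L$ from Proposition~\ref{size} for $R=1+4M\|f\|$, and a set $K'\subset K$ of size $\kappa$ whose values at time $0$ are dense in~$X_\infty$. If $\Pi(x)$ is close enough to the given point, then for some $k\in K'$ the solution $r_T(x)$ is within $1$ of $w+k$ on $[-L,L]$. There $x$ is within $R$ of $r_F(w+k)$, and the claim follows.

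Hence, for each integer $l\ge0$, there is a locally finite open cover $\mathcal V_l$ of $X/X_\infty$ with the following property. For each $O\in\mathcal V_l$ there are points $w_\gamma=w_\gamma^{l,O}\in X$, $\gamma<\kappa$, such that $\Pi(x)\in\overline O$ implies $\|x_0-w_\gamma\|<2^{-l}$ for some~$\gamma$. Let $\gamma_{l,O}(x)$ be the least such~$\gamma$. Since $\kappa$ is regular, there is an increasing function $\iota_{l,O}\colon\kappa\to\kappa$ such that
\begin{equation}\label{ref}
\dist\bigl(w_\beta-w_{\beta'},X_{\iota_{l,O}(\gamma)}\bigr)\le\dist(w_\beta-w_{\beta'},X_\infty)+2^{-l}\qquad\text{for }\beta,\beta'\le\gamma.
\end{equation}
Let $\iota(x)$ be the maximum of $\iota_{l,O}(\gamma_{l,O}(x))$ over the finitely many pairs with $2^{-l}\ge\tau\delta(x)/4$ and $\Pi(x)\in O\in\mathcal V_l$. The function $\iota$ is locally bounded. Indeed, near $x$ only finitely many pairs occur, they satisfy $\Pi(x)\in\overline O$, and $\gamma_{l,O}$ does not exceed $\gamma_{l,O}(x)$. Take the functions $a_\xi$ of Proposition~\ref{order} and an injection $\gamma\colon\kappa\times\kappa\to\kappa$ with $\gamma(\alpha,\xi)\ge\xi$. Put
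\begin{equation*}
v_\alpha(x):=\frac{\delta(x)}{2N+4}\sum_\xi a_\xi(x)\,k^{\gamma(\alpha,\xi)},\qquad\alpha<\kappa.
\end{equation*}
Then $\|v_\alpha(x)\|_\infty\le\delta(x)/2$, and the error in \eqref{plus} is at most $\tau\delta(x)$.

Fix $z\in\Or$. Choose $l$ with $\tau\delta(z)/2<2^{-l}\le\tau\delta(z)$, and $O\in\mathcal V_l$ containing $\Pi(z)$. Suppose that $x\boxplus v_\alpha(x)$ and $x'\boxplus v_\beta(x')$, with $\alpha\ne\beta$, both lie in $\Pi^{-1}(O)$ and within $\tau\delta(z)/2$ of~$z$. Then $\Pi(x),\Pi(x')\in O$ and $\delta(x),\delta(x')\in[\delta(z)/2,2\delta(z)]$. We may assume $\iota(x)\ge\iota(x')$. The vector $u:=v_\alpha(x)_0-v_\beta(x')_0\in X_\infty$ satisfies $\|x_0-x'_0+u\|\le5\tau\delta(z)$. By \eqref{ref},
\begin{equation*}
\dist(x_0-x_0',X_{\iota(x)})\le\dist(x_0-x_0',X_\infty)+5\cdot2^{-l}\le10\tau\delta(z).
\end{equation*}
Therefore $d:=\dist(u,X_{\iota(x)})\le15\tau\delta(z)$.

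On the other hand, $u$ is a combination of at most $2N+4$ vectors $k^\gamma_0$ with distinct indices. If the largest index is at least $\iota(x)$, then by \eqref{tri} its coefficient has modulus at most $d/c$. Removing this term leaves a vector at distance at most $d(1+1/c)$ from $X_{\iota(x)}$. Repeating the argument, all coefficients with index at least $\iota(x)$ have modulus at most $d(1+1/c)^{2N+4}$. But one of them equals $\delta(x)/(2N+4)\ge\delta(z)/(4N+8)$. This contradicts the choice of~$\tau$, and (S) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Give $X\oplus Y$ the maximum norm. The sequence $(S_n)$ is generalized pseudo-hyperbolic, with $C_n=I$ for $n\ge0$ and $C_n=0$ for $n<0$. So $(T_n\oplus S_n)$ has the shadowing property if and only if $(T_n)$ does. Strong structural stability implies shadowing, as shown in the preceding proof.

Conversely, suppose that $(T_n\oplus S_n)$ has the shadowing property, and let $(e_\gamma)$ be an orthonormal basis of~$Y$. The sequences $k^\gamma_n:=(0,2^{-|n|}e_\gamma)$ are bounded solutions. Hence the set $B$ of this system is not compact, and $\kappa=\dens Y$. These solutions and the functionals $\varphi_\gamma(v,y):=\langle y,e_\gamma\rangle$ satisfy the hypotheses of Proposition~\ref{czero} with $c=1$ and $m=0$. Now apply Proposition~\ref{absorb}.
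\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the passage from shadowing to stability needs proof. If $\ker(I-T)$ is infinite-dimensional, then $B$ contains its unit ball, and Theorem~\ref{thm1} applies.

Otherwise, Theorem~\ref{DPthm} and the local constancy of the index of surjective operators show that $\ker(\lambda I-T)$ is finite-dimensional, hence complemented, whenever $|\lambda|=1$. By \cite[Theorem~3.5]{MTS}, an operator with the shadowing property and complemented unimodular eigenspaces admits a linear choice of~$C_n$. Then $\mathcal G$ is linear and the classical argument applies. For an $\eta_0$-perturbation, write $f(y):=(f_n(y_n))_n$. The continuous map $y\mapsto y-\mathcal Gf(y)$ takes $\Or_F$ into $\Or_T$ and moves points by at most $M\|f\|$. Its inverse sends $x$ to the unique fixed point of the contraction $y\mapsto x+\mathcal Gf(y)$ among the sequences at bounded distance from~$x$. This inverse is a uniform limit of continuous maps.
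\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\eta:=\min\{\eta_0,1/(2\|T^{-1}\|)\}$, so that $F=T+f$ is a homeomorphism. By Theorem~\ref{DPthm}, we may take $C_n$ independent of~$n$. Then $\mathcal G$, $P$, $r$ and $\boxplus$ commute with the shift $(x_n)\mapsto(x_{n+1})$. The shift is an invertible bounded operator on~$\K$. Acting on each component $s^j$, it defines $S\in GL(Z)$.

In Proposition~\ref{stable}, which does not require $B$ to be noncompact, the radius is constant and the maps $p$ and $o$ commute with the shift. For a constant radius, we may replace $e_n$ by $d_n^*$ in Step~1 of the proof of Proposition~\ref{triv}. Indeed, the first estimate in \eqref{Qest} then reads $\|Q_b(u)_n-p_n\|\le R(1-\nu_n/5)\le R$, and the other estimates are unchanged. With this choice, $Q_b$ and the relations \eqref{rec} and \eqref{back} commute with the shift. So the homeomorphism $\Or_F\times Z\to\Or_T\times Z$ does too. Evaluation at time $0$ turns the shifts on $\Or_F$ and $\Or_T$ into $F$ and~$T$. This gives $h$, with $C=4M$.
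\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
L. Backes and D. Dragi\v cevi\'c, \emph{A generalized Grobman--Hartman theorem for nonautonomous dynamics}, arXiv:2003.13445.

\bibitem{BCDMP}
N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals, \emph{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. \textbf{461} (2018), 796--816.

\bibitem{BM}
N. C. Bernardes Jr. and A. Messaoudi, \emph{A generalized Grobman--Hartman theorem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4351--4360.

\bibitem{Do}
A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.

\bibitem{DP}
D. Dragi\v cevi\'c and M. Pituk, \emph{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426, 2026.

\bibitem{HMVZ}
P. H\'ajek, V. Montesinos Santaluc\'ia, J. Vanderwerff and V. Zizler, \emph{Biorthogonal Systems in Banach Spaces}, Springer, New York, 2008.

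\bibitem{Kl}
V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{MTS}
A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos, \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021, 2026.

\bibitem{Mi}
B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{Pal}
K. J. Palmer, \emph{A generalization of Hartman's linearization theorem}, J. Math. Anal. Appl. \textbf{41} (1973), 753--758.

\bibitem{P}
M. Pituk, \emph{Resolving the generalized hyperbolicity conjecture for shadowing}, arXiv:2608.19499, 2026.

\bibitem{Sa}
K. Sakai, \emph{Topology of Infinite-Dimensional Manifolds}, Springer Monographs in Mathematics, Springer, Singapore, 2020.

\bibitem{T1}
H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. \textbf{86} (1974), 53--67.

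\bibitem{T2}
H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. \textbf{111} (1981), 247--262.

\bibitem{T3}
H. Toru\'nczyk, \emph{A correction of two papers concerning Hilbert manifolds}, Fund. Math. \textbf{125} (1985), 89--93.

\end{thebibliography}
\end{document}
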